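\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\da}{\mbox{-}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Fil}{\mathfrak{F}}
\newcommand{\we}{\sim}
\newcommand{\swe}{\stackrel{s}{\sim}}
\newcommand{\fwe}{\stackrel{f\!s}{\sim}}
\newcommand{\twe}{\stackrel{t}{\sim}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{remark}{Remark}
\newtheorem*{theorem*}{Theorem}

\begin{document}

\title{Shape-Wilf-equivalence for direct sums of vincular patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baxter proved that a filling-shape-Wilf-equivalence between vincular patterns
$\alpha$ and $\beta$ passes to $\alpha\oplus\sigma$ and $\beta\oplus\sigma$.
We determine exactly when this conclusion holds. We introduce a strictly weaker
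relation, terrace-Wilf-equivalence, which tests only boards that change height
at empty columns. For each fixed nonempty $\sigma$, we prove that
$\alpha\oplus\sigma$ and $\beta\oplus\sigma$ are shape-Wilf-equivalent if and
only if they are filling-shape-Wilf-equivalent, if and only if $\alpha$ and
$\beta$ are terrace-Wilf-equivalent. In particular, a common last summand can
be cancelled from any shape-Wilf-equivalence of classical patterns. We give
three infinite families of terrace-Wilf-equivalent pairs and classify the
patterns of length 3. We also settle a question and two conjectures from
Baxter's paper.
\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dotsc,n\}$, and let $\Sym_n$ be the set of permutations of
$[n]$. Two words of distinct integers are \emph{order-isomorphic} if their
letters stand in the same relative order. A \emph{vincular pattern}
\cite{BabsonSteingrimsson} of length $k$ consists of a permutation
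$\sigma\in\Sym_k$ and a set of \emph{adjacencies} $X\subseteq[k-1]$. A
\emph{copy} of it in a permutation $\pi$ is a subsequence
$\pi_{c_1}\dotsm\pi_{c_k}$ order-isomorphic to $\sigma$ with $c_{j+1}=c_j+1$
for all $j\in X$. A permutation with no copy \emph{avoids} the pattern.

We denote the pattern by $\sigma$ alone, and display it with a dash in each
gap $j\notin X$. The dashes divide a pattern into \emph{blocks}, and the list
of block lengths is its \emph{type}. Thus $2\da13\da4$ has type $(1,2,1)$. A
pattern is \emph{classical} if all of its blocks have length 1, and
\emph{consecutive} if it has a single block. \emph{Patterns are nonempty unless
we say otherwise.}

Let $\Sym_n(\sigma)$ be the set of avoiders of $\sigma$ in $\Sym_n$. Patterns
$\alpha$ and $\beta$ are \emph{Wilf-equivalent}, written $\alpha\we\beta$, if
$|\Sym_n(\alpha)|=|\Sym_n(\beta)|$ for every $n$. Each pattern $\sigma$ is
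Wilf-equivalent to its reverse, and to its complement $\sigma^c$, in which each
letter $i$ is replaced by $k+1-i$.

\subsection{Fillings and terraces}

We use the conventions of Baxter \cite{Baxter}. The \emph{Young board}
$\lambda=(\lambda_1,\dotsc,\lambda_n)$, where
$\lambda_1\geq\dotsb\geq\lambda_n>0$, consists of the cells $(c,r)$ with
$c\in[n]$ and $r\in[\lambda_c]$. Columns are numbered from the left and rows
from the bottom. The cell $(c',r')$ is \emph{northeast} of $(c,r)$ if $c'>c$
and $r'>r$. A \emph{filling} of $\lambda$ is a set of cells, called
\emph{points}, no two of which share a row or a column. It is \emph{standard}
if no row or column is empty. Permutations are the standard fillings of square
boards.

A \emph{copy} of $(\sigma,X)$ in a filling of $\lambda$ is a set of points
$(c_1,r_1),\dotsc,(c_k,r_k)$ with $c_1<\dotsb<c_k$ such that
\begin{itemize}
\item $r_1\dotsm r_k$ is order-isomorphic to $\sigma$,
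\item $c_{j+1}=c_j+1$ for all $j\in X$, and
\item the cell $(c_k,\max_i r_i)$, called the \emph{corner} of the copy,
belongs to $\lambda$.
\end{itemize}
Deleting an empty row has no effect on copies. Deleting an empty column may
create new ones.

Let $\Fil_\lambda^{C,R}$ be the set of fillings of $\lambda$ whose sets of
empty columns and empty rows are exactly $C$ and $R$. Let
$\Fil_\lambda^{C,R}(\sigma)$ consist of those which avoid $\sigma$, and put
$\Sym_\lambda(\sigma)=\Fil_\lambda^{\emptyset,\emptyset}(\sigma)$. Patterns
$\alpha$ and $\beta$ are \emph{shape-Wilf-equivalent}, written
$\alpha\swe\beta$, if $|\Sym_\lambda(\alpha)|=|\Sym_\lambda(\beta)|$ for all
$\lambda$. They are \emph{filling-shape-Wilf-equivalent}, written
$\alpha\fwe\beta$, if
\begin{equation}\label{eqn:equal}
 |\Fil_\lambda^{C,R}(\alpha)|=|\Fil_\lambda^{C,R}(\beta)|
\end{equation}
for all $\lambda$, $C$, and $R$. Our relation asks for only some of these
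equalities.

\begin{definition}
A \emph{run} of $(\lambda,C)$ is a maximal interval of columns of $\lambda$
outside $C$. The pair $(\lambda,C)$ is \emph{terraced} if the columns within
each run have equal heights, and its runs are then called \emph{terraces}.

Patterns $\alpha$ and $\beta$ are \emph{terrace-Wilf-equivalent}, written
$\alpha\twe\beta$, if \eqref{eqn:equal} holds for all terraced $(\lambda,C)$
and all $R$.
\end{definition}

By definition, $\alpha\fwe\beta$ implies both $\alpha\swe\beta$ and
$\alpha\twe\beta$.

\begin{proposition}\label{prop:basic}
If $\alpha\twe\beta$, then $\alpha\we\beta$ and the two patterns have the same
type. For classical patterns the relations $\twe$, $\swe$, and $\fwe$ coincide.
\end{proposition}

\begin{proof}
Square boards show that $\alpha\we\beta$, so the patterns have a common length
$k$. For $j\in[k-1]$, take the rectangle with $k$ rows and $k+1$ columns in
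which only column $j+1$ is empty. One of its fillings contains a pattern with
adjacencies $X$ if $j\notin X$, and none does if $j\in X$. Hence the types
agree.

Empty rows and columns do not affect classical copies, so $\swe$ implies $\fwe$
for classical patterns. For the same reason $\twe$ implies $\swe$, since any
board becomes terraced when an empty column is inserted at each change of
height.
\end{proof}

\subsection{Direct sums of vincular patterns}

The \emph{direct sum} $\alpha\oplus\sigma$ is formed by writing $\alpha$, then
a dash, and then $\sigma$ with its letters increased by the length of $\alpha$.
For example, $(2\da13)\oplus21=2\da13\da54$.

Building on Babson and West \cite{BabsonWest}, Backelin, West, and Xin
\cite{BWX} showed that $\alpha\swe\beta$ implies
$\alpha\oplus\sigma\swe\beta\oplus\sigma$ for classical patterns. The main
theorem of \cite{Baxter} is the following vincular version.

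\begin{theorem*}[Baxter {\cite[Theorem 1]{Baxter}}]
The equivalence $\alpha\fwe\beta$ implies
$\alpha\oplus\sigma\fwe\beta\oplus\sigma$ for every vincular pattern $\sigma$.
\end{theorem*}

This hypothesis is not necessary. By a separate argument, Baxter
\cite[Theorem 4]{Baxter} reached the same conclusion when $\alpha$, $\beta$,
and $\sigma$ are all consecutive and $\alpha\we\beta$, strengthening results of
Elizalde \cite{Elizalde} and Kitaev \cite{Kitaev}.

The classical implication has since been extended to sets of patterns
\cite{BHKZ} and to colored patterns \cite{ArsenyanJelinek}. These extensions
also give sufficient conditions. In the opposite direction, Burstein asked
whether $\alpha\oplus1\we\beta\oplus1$ forces $\alpha\swe\beta$ for classical
patterns. The pair $2\da4\da1\da3$, $3\da1\da4\da2$ shows that it does not
\cite[Question 3.6]{Vatter}.

\subsection{Summary of results}

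Section \ref{sec:main} proves our main result. It replaces Baxter's hypothesis
by the weakest possible one, separately for every $\sigma$.

\begin{theorem*}
For all vincular patterns $\alpha$, $\beta$, and $\sigma$,
\[
 \alpha\twe\beta
 \quad\Longleftrightarrow\quad
 \alpha\oplus\sigma\fwe\beta\oplus\sigma
 \quad\Longleftrightarrow\quad
 \alpha\oplus\sigma\swe\beta\oplus\sigma.
\]
\end{theorem*}

Section \ref{sec:pairs} gives three families of terrace-Wilf-equivalences. We
use them to decide when $\alpha\oplus\sigma\swe\beta\oplus\sigma$ if $\alpha$
and $\beta$ are direct sums of consecutive patterns, or if they have length 3.
We also disprove the equivalence $12\da3\da4\da5\we12\da4\da3\da5$, which is
Conjecture 1 of \cite{Baxter}.

Baxter asked whether $\swe$ and $\fwe$ can differ. Section \ref{sec:compare}
shows that they can, and that the theorem of \cite{Baxter} becomes false if
$\fwe$ is replaced by $\swe$. Our examples have lengths 2 and 3, and for longer
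patterns we obtain partial results. That section also proves Conjecture 3 of
\cite{Baxter}. The remaining conjecture of that paper,
$23\da1\da4\we1\da23\da4$, was recently proved by Beaton and Britt
\cite{BeatonBritt}.

\section{Terrace-Wilf-equivalence and shape-Wilf-equivalence}\label{sec:main}

\begin{theorem}\label{thm:main}
For vincular patterns $\alpha$, $\beta$, and $\sigma$, the following are
equivalent:
\begin{enumerate}[(a)]
\item $\alpha\twe\beta$,
\item $\alpha\oplus\sigma\fwe\beta\oplus\sigma$,
\item $\alpha\oplus\sigma\swe\beta\oplus\sigma$,
\item $\alpha\oplus\sigma\twe\beta\oplus\sigma$.
\end{enumerate}
\end{theorem}

We will express the number of avoiders of $\alpha\oplus\sigma$ on any board as
a linear combination of the numbers of avoiders of $\alpha$ on terraced boards,
with coefficients independent of $\alpha$. We will then choose boards for which
these linear equations form a triangular system.

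\subsection{Profiles}

Let $(\lambda,C)$ be terraced, with terraces $T_1,\dotsc,T_t$ from left to
right, and suppose $\Fil_\lambda^{C,R}\neq\emptyset$. Let $m_i$ be the width of
$T_i$, and let $y_i$ be the number of rows outside $R$ which meet $T_i$.
Deleting $C$ and $R$ leaves the \emph{reduced board}, in which $T_i$ has $m_i$
columns of height $y_i$. The members of $\Fil_\lambda^{C,R}$ correspond to the
standard fillings of the reduced board. Their copies of a pattern correspond to
those copies in which each block stays inside one terrace.

For a terrace $T$ with top right cell $(c,r)$, put $W_T=[c]\times[r]$. Every
point to the right of $T_i$ lies in a row meeting $T_i$. Hence, in every
filling in $\Fil_\lambda^{C,R}$, the rectangles $W_{T_i}$ and
$W_{T_i}\cap W_{T_{i+1}}$ contain respectively
\[
 h_i=y_i-(m_{i+1}+\dotsb+m_t)
 \qquad\text{and}\qquad
 v_i=h_{i+1}-m_{i+1}
\]
points. We call $P=(h_1,v_1,h_2,\dotsc,v_{t-1},h_t)$ the \emph{profile} of
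$(\lambda,C,R)$; it is empty when $t=0$. With $v_0=v_t=y_{t+1}=0$, we have
\begin{equation}\label{eqn:recover}
 m_i=h_i-v_{i-1}\geq1,\qquad y_i-y_{i+1}=h_i-v_i\geq0.
\end{equation}
The profile therefore determines the reduced board and its division into
terraces, and we may define
\[
 N_\alpha(P)=|\Fil_\lambda^{C,R}(\alpha)|.
\]
Thus $\alpha\twe\beta$ means that $N_\alpha(P)=N_\beta(P)$ for every profile
$P$.

\subsection{The coloring}

Fix $\sigma$, of length $s$. We use the coloring of
\cite{BabsonWest,BWX,Baxter}. Given a filling $\pi$ of $\lambda$, call a cell
\emph{white} if some copy of $\sigma$ lies northeast of it, and \emph{gray}
otherwise. The white cells form a Young board, possibly empty. The set of gray
points is the \emph{frame} of $\pi$.

Parts (a), (b), and (d) of the next lemma restate the argument of those papers.
For consecutive $\sigma$, the idea behind part (c) appears in the proof of
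\cite[Theorem 4]{Baxter}.

\begin{lemma}\label{lem:frame}
Let $\pi\in\Fil_\lambda^{C,R}$ have frame $G$ and white board $\mu$. Let $C'$
consist of the columns of $\mu$ which lie in $C$ or contain a point of $G$, and
define $R'$ likewise for rows.
\begin{enumerate}[(a)]
\item Northeast of each white cell there is a copy of $\sigma$ contained in
$G$. In particular, $G$ determines $\mu$, $C'$, and $R'$.
\item The members of $\Fil_\lambda^{C,R}$ with frame $G$ are exactly the
fillings $G\cup\omega$ with $\omega\in\Fil_\mu^{C',R'}$.
\item The pair $(\mu,C')$ is terraced.
\item Such a filling $G\cup\omega$ contains $\alpha\oplus\sigma$ if and only if
the filling $\omega$ of $\mu$ contains $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Among the copies northeast of the cell, choose one which starts as far
right as possible. If it had a white point, a copy northeast of that point
would start further right.

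(b) A filling with frame $G$ has the stated form by (a). Conversely, any
$\omega\in\Fil_\mu^{C',R'}$ occupies the same rows and columns as
$\pi\setminus G$, so $G\cup\omega\in\Fil_\lambda^{C,R}$. By (a), the cells of
$\mu$ are white for $G\cup\omega$. Now let $z$ be any white cell for
$G\cup\omega$, and take a copy of $\sigma$ northeast of $z$. This copy either
lies in $G$ or has a point in $\mu$, and in both cases $z\in\mu$. Hence the
white board is $\mu$ and the frame is $G$.

(c) Suppose $\mu_c>\mu_{c+1}$. Some gray copy of $\sigma$ lies northeast of
$(c,\mu_c)$, and it does not lie northeast of $(c+1,\mu_c)$. It therefore
starts in column $c+1$, so $c+1\in C'$.

(d) In a copy of $\alpha\oplus\sigma$, the corner of the $\alpha$ part is
white, so that part is a copy in $\omega$. Conversely, a copy of $\alpha$ in
$\omega$ has a white corner. Together with a copy of $\sigma$ northeast of that
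corner, it forms a copy of $\alpha\oplus\sigma$.
\end{proof}

We call the profile $P(G)$ of $(\mu,C',R')$ the \emph{white profile} of $\pi$.
Lemma \ref{lem:frame} gives
\begin{equation}\label{eqn:expand}
 |\Fil_\lambda^{C,R}(\alpha\oplus\sigma)|=\sum_G N_\alpha\bigl(P(G)\bigr),
\end{equation}
where $G$ runs over the distinct frames of members of $\Fil_\lambda^{C,R}$.
The range of summation does not depend on $\alpha$.

\subsection{Isolating one profile}

To recover $N_\alpha(P)$ from \eqref{eqn:expand}, we need a board with room for
a copy of $\sigma$ at each corner of the reduced board of $P$. Other fillings
of such a board may have more white points than intended, so induction on the
number of points is not available. We order the profiles differently.

Let $n_h(P)$ be the number of indices $i$ with $h_i=h$. Write $P'\prec P$ if
one of the following holds:
\begin{itemize}
\item there is an $h$ with $n_h(P')\neq n_h(P)$, and the largest such $h$ has
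$n_h(P')<n_h(P)$;
\item $n_h(P')=n_h(P)$ for all $h$, and $\sum_i v'_i<\sum_i v_i$.
\end{itemize}
This is the usual multiset order on the $h_i$, with ties broken by the $v_i$.
If $H$ is the largest $h_i$ in $P$, then the profiles below $P$ have $n_h=0$
for $h>H$, and they are compared lexicographically by
$(n_H,\dotsc,n_1,\sum_i v_i)$. Hence there is no infinite descending chain.

\begin{lemma}\label{lem:isolate}
For each nonempty profile $P$ there is a Young board $\lambda$ such that
\begin{enumerate}[(a)]
\item some standard filling of $\lambda$ has white profile $P$, and
\item the white profile $P'$ of any standard filling of $\lambda$ satisfies
$P'=P$ or $P'\prec P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an index $i\in[t]$ \emph{flat} if $h_i=v_i$. By \eqref{eqn:recover} this
means that $y_i=y_{i+1}$, so $t$ is not flat. Put $e_i=1$ if $i$ is flat, and
$e_i=s$ otherwise.

Start with the reduced board of $P$, whose rows and columns we call \emph{old}.
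For each $i$, insert $e_i$ new columns immediately after $T_i$, and insert
$e_i$ new rows immediately above the old row $y_i$. If $i$ is flat, the rows
inserted for $i$ go above those inserted for $i+1$. The new rows and columns
with index $i$ cross in a square $B_i$, and $B_{i+1}$ lies entirely below and
to the right of $B_i$. Let $Q_i$ be the rectangle from $(1,1)$ to the top right
cell of $B_i$, and set
\[
 \lambda=Q_1\cup\dotsb\cup Q_t.
\]
Every standard filling of $\lambda$ has the following properties.
\begin{enumerate}[(i)]
\item \emph{There are $h_i+e_i$ points in $Q_i$ and $v_i$ points in
$Q_i\cap Q_{i+1}$.} Indeed, $Q_i$ has $y_i+\sum_{j\geq i}e_j$ rows, of which
the columns to its right use $\sum_{j>i}(m_j+e_j)$. Of the points in $Q_{i+1}$,
exactly $m_{i+1}+e_{i+1}$ lie to the right of $Q_i$.
\item \emph{Each row and each column through $B_i$ has its point in $Q_i$.}
These rows and columns of $\lambda$ lie entirely in $Q_i$.
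\item \emph{Every cell of $B_i$ is gray.} The cells of $\lambda$ northeast of
it lie in $B_i$, so they occupy fewer than $s$ columns.
\end{enumerate}

For (a), put any standard filling of the reduced board in the old rows and
columns. Put a single point in $B_i$ if $i$ is flat, and a copy of $\sigma$
otherwise. The new points are gray by (iii). If $j\geq i$ is the first index
which is not flat, then $y_j=y_i$, so the copy in $B_j$ lies northeast of every
old cell of $T_i$. Thus all cells of the reduced board are white. The new
columns separate its terraces, and so the white profile is $P$.

For (b), fix any standard filling. We will assign an index $a\in[t]$ to each
terrace $T$ of its white board. Let $(c,r)$ be the top right cell of $T$, and
let $h(T)$ be the number of points in $W_T$. Choose a gray copy $S$ of $\sigma$
northeast of $(c,r)$, and choose $i$ so that $Q_i$ contains the corner of $S$.
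Since $T$ ends in column $c$, the point $z_T$ in column $c+1$ is gray. This
point lies above row $r$. That is immediate if $(c+1,r)$ is white, and
otherwise $S$ starts in column $c+1$, so $z_T\in S$.

Let $j$ be the largest index with $z_T\in Q_j$, and assign $T$ to
$a=\min(i,j)$. Both $Q_i$ and $Q_j$ reach column $c+1$, and $Q_a$ is at least
as tall as $Q_j$. Hence $z_T\in Q_a$ and $W_T\subseteq Q_a$. There are two
cases.
\begin{itemize}
\item If $i\leq j$, then $Q_a$ contains the disjoint sets $W_T$ and $S$. By
(i), $h(T)\leq h_a+e_a-s\leq h_a$.
\item If $i>j$, then $W_T\subseteq Q_a\cap Q_i\subseteq Q_a\cap Q_{a+1}$. By
(i), $h(T)\leq v_a\leq h_a$.
\end{itemize}

Suppose that $h(T)=h_a$. In the first case $e_a=s$, and the points of $Q_a$
outside $W_T$ are those of $S$. In the second case $a$ is flat, so $e_a=1$, and
the only point of $Q_a$ outside $W_T$ is $z_T$. Either way these $e_a$ points
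lie northeast of $(c,r)$. They are thus both the $e_a$ rightmost and the $e_a$
highest points of $Q_a$, and by (ii) they occupy all rows and columns of $B_a$.
The other points of $Q_a$ lie in $W_T$ and are white. Now if $T'$ is any
terrace assigned to $a$, then $z_{T'}$ is a gray point of $Q_a$ whose preceding
column holds a white point. So $z_{T'}$ lies in the first column of $B_a$. It
follows that $T$ is the only terrace assigned to $a$, and that it ends
immediately before $B_a$.

Call $a$ \emph{tight} if it receives a terrace with $h(T)=h_a$. We have shown
that a tight index receives exactly one terrace, while every terrace received
by another index $a$ has $h(T)<h_a$. Suppose some index is not tight, and let
$h$ be the largest $h_a$ among such indices. Then $n_{h'}(P')=n_{h'}(P)$ for
$h'>h$, and $n_h(P')<n_h(P)$. Hence $P'\prec P$.

Finally, suppose all indices are tight. The terraces $T'_1,\dotsc,T'_t$
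assigned to $1,\dotsc,t$ then appear in this order from left to right, and
$h'_a=h_a$ for all $a$. Moreover
$W_{T'_a}\cap W_{T'_{a+1}}\subseteq Q_a\cap Q_{a+1}$, so $v'_a\leq v_a$ for all
$a$. Hence $P'=P$ or $P'\prec P$.
\end{proof}

For example, let $\sigma=12$ and $P=(2,2,3,2,3)$. The reduced board is
$(4,4,4,3)$, with terraces of widths $2,1,1$, and only the index 1 is flat. The
construction gives $\lambda=(9,9,9,8,8,8,5,5,5)$. The filling $619278345$ has
white profile $P$, with white points in columns $1$, $2$, $4$, and $7$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Equation \eqref{eqn:expand} shows that (a) implies (b), and (b) implies both
(c) and (d).

Suppose (a) fails. Among the profiles with $N_\alpha(P)\neq N_\beta(P)$, choose
one which is minimal under $\prec$. It is nonempty, since the empty filling
avoids both patterns. Apply \eqref{eqn:expand} to the standard fillings of the
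board $\lambda$ from Lemma \ref{lem:isolate}. The frames with $P(G)\prec P$
contribute equally for $\alpha$ and $\beta$. Therefore
\[
 |\Sym_\lambda(\alpha\oplus\sigma)|-|\Sym_\lambda(\beta\oplus\sigma)|
 =\bigl|\{G:P(G)=P\}\bigr|\cdot\bigl(N_\alpha(P)-N_\beta(P)\bigr)\neq0,
\]
and (c) fails. Thus (a), (b), and (c) are equivalent for all patterns.

If (d) holds, this equivalence gives
$\alpha\oplus\sigma\oplus1\swe\beta\oplus\sigma\oplus1$. Applying it again,
with last summand $\sigma\oplus1$, gives (a).
\end{proof}

With Proposition \ref{prop:basic} we obtain a cancellation law for classical
patterns. Its ``if'' direction is the result of \cite{BWX}.

\begin{corollary}\label{cor:cancel}
For classical patterns $\alpha$, $\beta$, and $\sigma$, we have
$\alpha\oplus\sigma\swe\beta\oplus\sigma$ if and only if $\alpha\swe\beta$.
\end{corollary}

\begin{remark}
The condition $\alpha\oplus\sigma\we\beta\oplus\sigma$ cannot be added to
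Theorem \ref{thm:main}, because Burstein's question has a negative answer.
Another example is $23\da1\da4\we1\da23\da4$ \cite{BeatonBritt}, where
$23\da1$ and $1\da23$ have different types.
\end{remark}

\section{New Terrace-Wilf-Equivalent Pairs}\label{sec:pairs}

By Theorem \ref{thm:main}, each terrace-Wilf-equivalence in this section gives
a filling-shape-Wilf-equivalence when any pattern $\sigma$ is added as a last
summand.

\subsection{The equivalence $1\da23\twe1\da32$}

Our first family, combined with Theorem \ref{thm:main}, extends
\cite[Theorem 4]{Baxter} to an arbitrary $\sigma$ and also allows an arbitrary
first summand. Special cases for permutations appear in
\cite{Elizalde,Kitaev}.

\begin{theorem}\label{thm:middle}
Let $\alpha$ and $\beta$ be Wilf-equivalent consecutive patterns, and let
$\gamma$ be any vincular pattern, possibly empty. Then
$\gamma\oplus\alpha\twe\gamma\oplus\beta$.
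\end{theorem}

\begin{proof}
Let $(\lambda,C)$ be terraced and $\pi\in\Fil_\lambda^{C,R}$. A copy of
$\gamma$ \emph{covers} the points northeast of its corner. If $\gamma$ is
empty, all points count as covered. Each covered point is covered by a copy
made of uncovered points, namely any covering copy which ends as far left as
possible.

A \emph{segment} is a maximal interval of columns holding covered points. It
lies inside a terrace. Take a copy of $\gamma$, made of uncovered points, which
covers the lowest point of a segment. This copy has no point in the segment,
so it lies below and to the left of all points of the segment.

Now rearrange the points of each segment among its columns, keeping their
rows. The result lies in $\Fil_\lambda^{C,R}$, and the points of the segments
remain covered. An uncovered point $z$ remains uncovered. Indeed, a new copy
covering $z$ would use a point of some segment, and the unmoved copy covering
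that segment would already have covered $z$.

These rearrangements thus partition $\Fil_\lambda^{C,R}$ into classes, within
which the segments are fixed. A filling contains $\gamma\oplus\alpha$ exactly
when one of its segments contains $\alpha$. A class with segment lengths
$\ell_1,\ell_2,\dotsc$ therefore has $\prod_j|\Sym_{\ell_j}(\alpha)|$ avoiders
of $\gamma\oplus\alpha$. The same formula holds for $\beta$.
\end{proof}

\begin{corollary}\label{cor:sums}
Let $\alpha_1,\dotsc,\alpha_p$ and $\beta_1,\dotsc,\beta_q$ be consecutive
patterns, and let $\sigma$ be any vincular pattern. Then
\[
 \alpha_1\oplus\dotsb\oplus\alpha_p\oplus\sigma
 \swe\beta_1\oplus\dotsb\oplus\beta_q\oplus\sigma
\]
if and only if $p=q$ and $\alpha_i\we\beta_i$ for every $i$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} and Proposition \ref{prop:basic}, either condition
implies that $p=q$ and that $\alpha_i$ and $\beta_i$ have a common length
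$k_i$. Put
\[
 A_j=\beta_1\oplus\dotsb\oplus\beta_j\oplus
     \alpha_{j+1}\oplus\dotsb\oplus\alpha_p.
\]
We must decide when $A_0\twe A_p$. For each $j\in[p]$ we can write
$A_{j-1}=\gamma\oplus\alpha_j\oplus\tau$ and
$A_j=\gamma\oplus\beta_j\oplus\tau$, with $\gamma$ and $\tau$ possibly empty.
If $\alpha_j\we\beta_j$, then $A_{j-1}\twe A_j$ by Theorems \ref{thm:middle}
and \ref{thm:main}. This proves sufficiency.

Otherwise, let $d\geq1$ be least such that
$|\Sym_{k_i+d}(\alpha_i)|\neq|\Sym_{k_i+d}(\beta_i)|$ for some $i$, and fix
such an $i$. Take a rectangle with no empty rows and with terraces of widths
$k_1,\dotsc,k_{i-1},k_i+d,k_{i+1},\dotsc,k_p$. To compare $A_{j-1}$ with $A_j$,
partition the fillings by their frames with respect to $\tau$, treating all
cells as white if $\tau$ is empty. Then partition the white fillings into the
classes from the proof of Theorem \ref{thm:middle}.

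A class has equally many avoiders of $A_{j-1}$ and $A_j$ unless it has a
segment of length at least $k_j+d$. Such a segment has a copy of $\gamma$ below
and to its left, and a copy of $\tau$ to its northeast. Together they use up
all the points. The class therefore consists of the fillings which read
$\gamma\oplus w\oplus\tau$ with $w\in\Sym_{k_j+d}$, and the letters of $w$ must
lie in one terrace. If $j<i$, they straddle the end of terrace $j$. If $j>i$,
they straddle the end of terrace $j-1$. If $j=i$, there is exactly one such
class, and it contributes different numbers of avoiders. So the count changes
at exactly one of the steps from $A_0$ to $A_p$, and these two patterns are not
terrace-Wilf-equivalent.
\end{proof}

\subsection{The equivalence $2\da13\twe2\da31$}

\begin{theorem}\label{thm:complement}
If $\alpha$ has type $(1,k-1)$ with $k\geq3$, then $\alpha\twe\alpha^c$.
\end{theorem}

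We deduce this from a product formula which will be used again in Section
\ref{sec:compare}. Let $\alpha$ have type $(k)$ or $(1,k-1)$, with $k\geq3$.
For a Young board $\nu$, let $\nu[h]$ denote $\nu$ preceded by $2h$ columns of
height $\nu_1$. A filling of $\nu[h]$ will always mean one whose empty columns
are exactly $2,4,\dotsc,2h$ and which has no empty row.

Suppose $\nu$ has $m$ columns and $m+h$ rows. Each filling of $\nu$ with no
empty column extends in $h!$ ways to a filling of $\nu[h]$. The added points
can serve only as the first letter of a copy of $\alpha$. Hence either all of
these extensions avoid $\alpha$ or none does. Let $f_\alpha(\nu)$ count the
fillings of $\nu$ for which all do, so that $\nu[h]$ has $h!\,f_\alpha(\nu)$
avoiders.

\begin{lemma}\label{lem:product}
Let $\alpha$ be as above, and suppose $\Fil_\lambda^{C,R}\neq\emptyset$. Form
the board $\nu^{(i)}$ from the $i$th run of $(\lambda,C)$ by deleting the rows
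in $R$, and then shortening each column by the number of nonempty columns to
the right of the run. Then
\[
 |\Fil_\lambda^{C,R}(\alpha)|=\prod_i f_\alpha\bigl(\nu^{(i)}\bigr).
\]
\end{lemma}

\begin{proof}
Fill the runs from right to left. When we reach run $i$, every row already used
meets its last column. The available cells of the run therefore form the board
$\nu^{(i)}$, whatever the previous choices were. Each row of $\nu^{(i)}$ which
the run leaves empty will receive a point in a run further left. Such a point
can serve only as the first letter of a copy whose last block lies in run $i$,
and its exact column is irrelevant. So exactly $f_\alpha(\nu^{(i)})$ choices
for run $i$ lead to no such copy, independently of the other runs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complement}]
If $(\lambda,C)$ is terraced, each $\nu^{(i)}$ is a rectangle. For a rectangle
$\nu$, reversing the order of the rows of $\nu[h]$ shows that
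$f_\alpha(\nu)=f_{\alpha^c}(\nu)$. Now apply Lemma \ref{lem:product}.
\end{proof}

\subsection{The equivalence $13\da2\twe31\da2$}

Kasraoui \cite{Kasraoui} proved that the pairs in the next theorem are
Wilf-equivalent. We show that the equivalence persists on terraced boards. By
inclusion-exclusion,
\begin{equation}\label{eqn:marks}
 |\Fil_\lambda^{C,R}(\alpha)|=\sum_{(\pi,M)}(-1)^{|M|},
\end{equation}
where $\pi$ runs over $\Fil_\lambda^{C,R}$ and $M$ runs over all sets of copies
of $\alpha$ in $\pi$. We call the copies in $M$ \emph{marked}.

\begin{theorem}\label{thm:reverse}
Suppose each block of $\alpha$ is increasing, and no block lies entirely above
or entirely below the next block. Let $\beta$ be obtained by reversing each
block of $\alpha$ in place. Then $\alpha\twe\beta$.
\end{theorem}

\begin{proof}
Take a pair $(\pi,M)$ on a terraced board. Join two adjacent columns if they
hold points of the same block of a marked copy. This divides the nonempty
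columns into intervals, which we call \emph{chains}. Each chain lies in a
terrace, and its points increase from left to right. Different blocks of a
marked copy lie in different chains. Otherwise two neighboring blocks would
share a chain, and one would lie entirely below the other.

Reverse the order of the columns in every chain. Each marked copy keeps its
rows and the order of its blocks, while each block is reversed. Its last point
stays in the same terrace, so its corner stays in the board. It thus becomes a
marked copy of $\beta$. The chains are unchanged, and the same operation
applied to marked copies of $\beta$ is the inverse map. The theorem follows
from \eqref{eqn:marks}.
\end{proof}

\subsection{Implications for Wilf-classification}

Together with the known classical results, the three families account for
every equivalence in length 3.

\begin{corollary}\label{cor:three}
Let $\alpha$ and $\beta$ have length $3$, and let $\sigma$ be any vincular
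pattern. Then $\alpha\oplus\sigma\swe\beta\oplus\sigma$ if and only if $\alpha$
and $\beta$ lie in the same one of the following eleven classes:
\begin{enumerate}[(a)]
\item $\{123,\,321\}$, $\{132,\,213,\,231,\,312\}$;
\item $\{1\da23,\,1\da32,\,3\da12,\,3\da21\}$, $\{2\da13,\,2\da31\}$;
\item $\{12\da3,\,21\da3\}$, $\{13\da2,\,31\da2\}$, $\{23\da1\}$,
$\{32\da1\}$;
\item $\{1\da2\da3,\,2\da1\da3,\,3\da2\da1\}$, $\{2\da3\da1,\,3\da1\da2\}$,
$\{1\da3\da2\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
We show that these are the classes of $\twe$. By Proposition \ref{prop:basic}
we may treat each type separately. The sets in (d) are known to be the
shape-Wilf classes of classical patterns of length 3; see
\cite{BWX,StankovaWest} and the summary in \cite{BloomElizalde}.

The equivalences in (a) follow from the trivial symmetries and Theorem
\ref{thm:middle}. Those in (b) follow from Theorems \ref{thm:middle} and
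\ref{thm:complement}. Those in (c) follow from $12\twe21$ and Theorems
\ref{thm:main} and \ref{thm:reverse}.

The classes in (a) have 17 and 16 avoiders in $\Sym_4$, those in (b) have 15
and 14, and those in (c) have 15, 14, 15, and 15. It remains to separate
$12\da3$, $23\da1$, and $32\da1$. We use the reduced board $(4,4,4,3)$ with two
divisions into terraces. Table \ref{tab:three} lists the fillings which
contain each pattern, and the three pairs of counts are different.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l}
 & widths $3,1$ & widths $2,1,1$\\ \hline
$12\da3$ & $1243$, $1342$, $2341$, $4123$ & $1243$, $1342$, $2341$\\
$23\da1$ & $2341$, $2413$, $3412$, $3421$, $4231$
         & $2341$, $2413$, $3412$, $3421$\\
$32\da1$ & $3241$, $4213$, $4312$, $4321$ & $3241$, $4213$, $4312$, $4321$
\end{tabular}
\medskip
\caption{Standard fillings of $(4,4,4,3)$ containing each pattern, for two
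choices of terrace widths.}
\label{tab:three}
\end{table}

For instance, every vincular pattern $\sigma$ satisfies
\[
 (2\da13)\oplus\sigma\fwe(2\da31)\oplus\sigma
 \qquad\text{and}\qquad
 (13\da2)\oplus\sigma\fwe(31\da2)\oplus\sigma.
\]
For $\sigma=1$ and square boards these are, up to symmetry, two
Wilf-equivalences of Baxter and Shattuck \cite{BaxterShattuck}.

The expansion \eqref{eqn:expand} can also separate Wilf classes. Conjecture 1
of \cite{Baxter}, that $12\da3\da4\da5\we12\da4\da3\da5$, was based on
permutations of length at most 8. It fails at the next length.

\begin{proposition}\label{prop:nine}
We have $|\Sym_9(12\da4\da3\da5)|=|\Sym_9(12\da3\da4\da5)|+4$.
\end{proposition}

\begin{proof}
Put $\alpha=1\da2\da3$, $\beta=1\da3\da2$, and $\sigma=12$. The
reverse-complements of $12\da3\da4\da5$ and $12\da4\da3\da5$ are
$\alpha\oplus\sigma$ and $\beta\oplus\sigma$. By \eqref{eqn:expand}, the
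difference we want is the sum of
$\delta(\nu)=|\Sym_\nu(\beta)|-|\Sym_\nu(\alpha)|$ over all frames in the
$9\times9$ square, where $\nu$ is the reduced white board.

Suppose $\nu$ has $d$ different column heights. By the proof of Lemma
\ref{lem:frame}(c), a gray copy of $12$ starts between any two neighboring
terraces of different heights. Being gray and consecutive, it lies entirely
between them. Another gray copy follows the last terrace. So $\nu$ has at most
$9-2d$ columns. If $d\leq1$, then $\nu$ is a square and $\delta(\nu)=0$, as
both patterns are counted by the Catalan numbers. If $d\geq3$, then
$\nu=(3,2,1)$ and again $\delta(\nu)=0$.

Let $d=2$. Then $\nu$ is the union of two maximal rectangles, holding $h_1$ and
$h_2$ points. They share $v<\min(h_1,h_2)$ points, where $h_1+h_2-v\leq5$. A
standard filling amounts to a pair of permutations, one for each rectangle, in
which the $v$ lowest letters of the first are order-isomorphic to the $v$
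leftmost letters of the second. For either pattern, let $a_h(\tau)$ count its
avoiders in $\Sym_h$ whose $v$ lowest letters form $\tau\in\Sym_v$. Both
patterns are their own inverses, so the number of avoiders on $\nu$ is
\[
 \sum_{\tau\in\Sym_v}a_{h_1}(\tau)\,a_{h_2}(\tau^{-1}).
\]

For $v\leq1$ this is a product of Catalan numbers. For $v=2$, consider an
avoider in which 1 precedes 2. The letter 2 must come last in the case of
$\alpha$, and directly after 1 in the case of $\beta$. In both cases, deleting
it gives a bijection onto the avoiders of length $h-1$. Hence $a_h(12)$, and so
also $a_h(21)$, is the same for the two patterns. For $v=3$ we have $h_1=h_2=4$
and $\nu=(5,5,5,5,4)$. The values of $a_4(\tau)$ at
$\tau=123,132,213,231,312,321$ are $0,2,3,2,3,4$ for $\alpha$ and
$2,0,2,3,3,4$ for $\beta$. The sums are 41 and 42, so $\delta(\nu)=1$.

It remains to count the frames with $\nu=(5,5,5,5,4)$. Such a frame consists of
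one copy of $12$ in columns $5,6$ and one in columns $8,9$. Exactly four white
points lie below the point in column 8, and all five lie below the point in
column 5. So the point in column 8 is in row 5. The point in column 9 may be in
any of the rows $6,7,8,9$. The other three of these rows hold, from bottom to
top, the highest white point and the points in columns 5 and 6. Each choice is
a frame: after we fill $\nu$ in the remaining rows and columns, the five added
points are white, and none of the four chosen points has a copy of $12$ to its
northeast. There are therefore four such frames.
\end{proof}

\section{Shape-Wilf-equivalence and filling-shape-Wilf-equivalence}
\label{sec:compare}

By Theorem \ref{thm:main}, the relations $\swe$ and $\fwe$ agree on pairs with
a common last summand. The final section of \cite{Baxter} asks whether they
always agree. They do not, because of a coincidence which Claesson
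\cite{Claesson} observed for permutations.

\begin{proposition}\label{prop:differ}
Let $(\alpha,\beta)$ be $(12,\,1\da2)$ or $(2\da13,\,2\da1\da3)$. Then
$\alpha\swe\beta$, but $\alpha$ and $\beta$ are not
filling-shape-Wilf-equivalent. Moreover, no nonempty $\sigma$ satisfies
$\alpha\oplus\sigma\swe\beta\oplus\sigma$.
\end{proposition}

\begin{proof}
Suppose a standard filling has a copy of $2\da1\da3$ whose first point is in
row $b$. Moving from its second point to its third, we meet two adjacent
columns with points below and above row $b$, in that order. With the first
point they form a copy of $2\da13$, whose corner is its last point and so lies
in the board. In the same way a copy of $1\da2$ yields a copy of $12$. Hence
$\Sym_\lambda(\alpha)=\Sym_\lambda(\beta)$ for all $\lambda$. Since $\alpha$
and $\beta$ have different types, the other claims follow from Proposition
\ref{prop:basic} and Theorem \ref{thm:main}.
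\end{proof}

A difference of types cannot produce longer examples.

\begin{theorem}\label{thm:type}
If $\alpha\swe\beta$ and the patterns have length $k\geq4$, then they have the
same type. If this type is $(1,\dotsc,1)$, $(k)$, or $(1,k-1)$, then
$\alpha\fwe\beta$.
\end{theorem}

\begin{proof}
Let $q_\alpha(n,g)$ count the permutations in $\Sym_n$ which still contain
$\alpha$ when an empty column is inserted after the first $g$ letters. For
$n\geq k$ and $0\leq g\leq k-2$, take the board with $g+1$ columns of height
$n+1$ followed by $n-g$ columns of height $n$. The point in its top row belongs
to no copy, since that row has fewer than $k$ cells. So exactly
$\sum_{j=0}^{g}q_\alpha(n,j)$ standard fillings contain $\alpha$. It follows
that
\begin{equation}\label{eqn:q}
 q_\alpha(n,g)=q_\beta(n,g)\qquad\text{for } n\geq k,\ 0\leq g\leq k-2.
\end{equation}
Taking $n=k$ shows that the two patterns have the same adjacencies in $[k-2]$.

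Suppose $k-1$ is an adjacency of $\alpha$ but not of $\beta$. Among the blocks
of $\alpha$ other than the final one, take the last with length at least 2, and
let $g$ be the position where it ends. Put $g=0$ if there is no such block.
Then $g\leq k-2$. After position $g$, the pattern $\alpha$ has some number $p$
of blocks of length 1 and then its final block. The pattern $\beta$ has $p$
blocks of length 1 and then two more blocks.

We compare the two sides of \eqref{eqn:q} for $n=k+1$. A copy now omits one
position of the permutation $\pi$. This position exceeds $g$, for otherwise the
empty column would separate letters $g-1$ and $g$ of the copy. So the omitted
letter comes directly before one of the blocks just listed, or at the end.
There are $p+2$ possible positions for $\alpha$ and $p+3$ for $\beta$, and each
works for $k+1$ permutations.

Omitting positions $i<j$ gives order-isomorphic words exactly when
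$\pi_i\dotsm\pi_j$ is monotone with consecutive values. Indeed, for
$i\leq l<j$ the two words have $\pi_{l+1}$ and $\pi_l$ in place $l$. Their
order-isomorphism forces all steps of the factor to go in one direction, and
forces each outside letter to compare in the same way with all its letters. The
converse is clear. Hence the possible positions which work for a given $\pi$
form an unbroken stretch in the list of possible positions. We therefore count
each $\pi$ once if we subtract the number of neighboring pairs in that list
which both work. Two neighbors flank a block. They both work for exactly two
permutations if the block has length 1, and for at most one otherwise. Thus
\begin{align*}
 q_\alpha(k+1,g)&\leq(p+2)(k+1)-2p,\\
 q_\beta(k+1,g)&\geq(p+3)(k+1)-2p-4.
\end{align*}
Now \eqref{eqn:q} gives $k\leq3$, a contradiction. So the types agree.

The classical type is covered by Proposition \ref{prop:basic}. For the other
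two types, Lemma \ref{lem:product} reduces the claim to showing that $\alpha$
and $\beta$ have equally many avoiders on $\nu[h]$ for all $\nu$ and $h$. We
use induction on $h$, the case $h=0$ being the hypothesis.

For $h\geq1$, add a new top row to $\nu[h]$, and require both this row and
column $2h$ to be nonempty. Call the result $\lambda^+$ if the new row has $2h$
cells, and $\lambda^-$ if it has $2h-1$ cells. Both have the form $\nu'[h-1]$.
The last block of each pattern has length at least 3, so no copy ends within
the first $2h$ columns. Hence the top point belongs to no copy. The avoiders on
$\lambda^+$ whose top point is in column $2h$ thus correspond to the avoiders
on $\nu[h]$. The other avoiders on $\lambda^+$ are exactly the avoiders on
$\lambda^-$. Subtracting the two counts completes the induction.
\end{proof}

We finish with Conjecture 3 of \cite{Baxter}. A consecutive pattern is
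\emph{non-overlapping} if two different copies never share more than one point.
It is known that non-overlapping patterns of equal length with the same first
and last letters are Wilf-equivalent \cite{DotsenkoKhoroshkin,DuaneRemmel}. The
standard marking argument for this fact works on every board.

\begin{proposition}\label{prop:nonoverlap}
Let $\alpha$ and $\beta$ be non-overlapping consecutive patterns of length $k$
with $\alpha_1=\beta_1$ and $\alpha_k=\beta_k$. Then $\alpha\fwe\beta$. In
particular, as conjectured in \cite{Baxter},
\[
 1342\fwe1432,\qquad 2341\fwe2431,\qquad 3124\fwe3214,\qquad 4123\fwe4213.
\]
\end{proposition}

\begin{proof}
Given a pair $(\pi,M)$ in \eqref{eqn:marks}, replace each marked copy of
$\alpha$ by a copy of $\beta$ in the same rows and columns. The corner is
unchanged, so the new points lie in the board. The first and last points of
each copy stay fixed, and these are the only points which two copies can share.
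The replacements are therefore compatible, and they are undone by the same
operation with $\alpha$ and $\beta$ exchanged. So the two sums
\eqref{eqn:marks} agree.

Each of the eight listed patterns has its first and last steps in opposite
directions. This excludes an overlap of two points. An overlap of three points
would force the pattern to be monotone.
\end{proof}

\section{Conclusions and Future Work}

Theorem \ref{thm:main} shows that whether $\alpha$ can be exchanged for $\beta$
in front of $\sigma$, on all Young boards, does not depend on $\sigma$. It also
does not depend on whether empty rows and columns are allowed.

We have not determined all pairs for which $\swe$ and $\fwe$ differ. We expect
that examples like those in Proposition \ref{prop:differ} occur only in small
lengths.

\begin{conjecture}
Shape-Wilf-equivalent vincular patterns of length at least $4$ are
filling-shape-Wilf-equivalent.
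\end{conjecture}

By Theorems \ref{thm:main} and \ref{thm:type}, the two patterns in a
counterexample would have no common last summand. They would share a type other
than $(1,\dotsc,1)$, $(k)$, and $(1,k-1)$. The type $(k-1,1)$ seems a natural
next case.

A second problem is to exchange a middle summand. Corollary \ref{cor:sums}
settles it when the summands before $\sigma$ are consecutive. In general
$\alpha\twe\beta$ does not imply $\gamma\oplus\alpha\twe\gamma\oplus\beta$, as
$\alpha=1\da2$, $\beta=2\da1$, and $\gamma=1$ show. It would be interesting to
have an exact criterion for $\gamma\oplus\alpha\twe\gamma\oplus\beta$ to hold
for every $\gamma$.

\end{document}
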